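# The Bollobás–Nikiforov inequality for many eigenvalues, and the limits of $p$-energy bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ have $m$ edges and clique number $\omega$. We prove that the squares of its $r$ largest positive eigenvalues sum to at most $2m\left(1-\frac1{\omega+Cr}\right)$, where $C$ is an absolute constant. We also show that a correction of order $r$ is necessary whenever $r_0\le r\le\omega$. Hence the Elphick–Linz–Wocjan conjecture is false, although its bound on the clique number is correct up to a constant factor. We also settle the conjecture of Elphick, Tang and Zhang that their $p$-energy bound holds for the vector chromatic number when $p\ge2$: it holds if and only if $p$ is an integer. For the Lovász theta function it holds for every real $p\ge 2$.

## 1. Introduction

Let $G$ be a graph with $m\ge1$ edges, adjacency matrix $A$ and eigenvalues $\lambda_1\ge\dots\ge\lambda_n$, of which $n^+$ are positive. Put
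$$\mathcal E_p^+=\sum_{\lambda_i>0}\lambda_i^p,\qquad \mathcal E_p^-=\sum_{\lambda_i<0}|\lambda_i|^p,\qquad h_p(G)=1+\max\left\{\frac{\mathcal E_p^+}{\mathcal E_p^-},\frac{\mathcal E_p^-}{\mathcal E_p^+}\right\}^{1/|p-1|}.$$
Elphick, Tang and Zhang [7] proved that $h_p(G)$ is at most the projective rank $\xi_f(G)$. We study how far such bounds can be pushed down the chain
$$\omega(G)\le\chi_v(G)\le\vartheta(\overline G)\le\xi_f(G)\le\chi(G).$$

The vector chromatic number $\chi_v(G)$ is the least $1+t$, with $t\ge1$, for which some positive semidefinite (PSD) matrix $Z$ with unit diagonal has $Z_{ij}\le-1/t$ on all edges. Requiring $Z_{ij}=-1/t$ on all edges defines $\vartheta(\overline G)$.

### 1.1 The clique number

Write $S_r(G)=\sum_{i\le\min(r,n^+)}\lambda_i^2$, so that $h_2(G)\ge 2m/(2m-S_r)$. The central question is for which $r$ we have
$$S_r(G)\le 2m\left(1-\frac1{\omega(G)}\right).\tag{1}$$

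The following was known.

- Nikiforov [12] proved (1) for $r=1$.
- The case $r=2$ was conjectured by Bollobás and Nikiforov [3] in 2007. It was proved in 2026 by Coutinho, Liu, Spier, Tang and Zhang; see the account in [14].
- Elphick, Linz and Wocjan [6] conjectured (1) for $r=\omega(G)$.
- Coutinho, Spier and Zhang [5] proved (1) for all $r$ with $\chi_v$ in place of $\omega$. Their bounded-rank lemma, applied to the Hadamard square of a rank-$r$ matrix, also gives (1) with $2^{r(r+1)/2-1}\omega$ in place of $\omega$.

For $r\ge3$, I know of no earlier bound in terms of $r$ and $\omega$ alone whose loss is subexponential in $r$. Our first two theorems determine the order of the true loss.

**Theorem 1.** *There is an absolute constant $C$ such that, for every $r\ge1$ and every graph $G$ with clique number $\omega$,*
$$S_r(G)\le 2m\left(1-\frac1{\omega+Cr}\right).$$
*More generally, every real PSD matrix $X$ of rank at most $r$ satisfies $2m\le(\omega+Cr)\|X-A\|_F^2$.*

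**Theorem 2.** *There are absolute constants $c,r_0>0$ such that, for all integers $\omega\ge r\ge r_0$, some graph $G$ with clique number $\omega$ has $n^+\le r$ and*
$$S_r(G)\ge 2m\left(1-\frac1{\omega+cr}\right).$$

Let $\tau(r,\omega)$ be the supremum of $2m/(2m-S_r)$ over graphs with clique number $\omega$. Inequality (1) says that $\tau(r,\omega)=\omega$. Theorems 1 and 2 give
$$\tau(r,\omega)=\omega+\Theta(r)\qquad(r_0\le r\le\omega).$$
Thus the Elphick–Linz–Wocjan conjecture fails for every large $\omega$, even when only a fixed number of eigenvalues is used. On the other hand, its lower bound on $\omega$ is valid up to an absolute constant factor. Since $\tau$ is nondecreasing in $r$, we also get that, as $\omega\to\infty$, $\tau(r,\omega)=(1+o(1))\omega$ if and only if $r=o(\omega)$.

### 1.2 The vector chromatic number

The last section of [7] conjectures that $h_p(G)\le\chi_v(G)$ for all $p\ge2$. This was known for $p=2$ [5] and in the limit $p=\infty$ (Galtman and Bilu; see [7]). We decide it for every $p\ge2$.

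**Theorem 3.**

*(a) For every real $p\ge2$, $h_p(G)\le\vartheta(\overline G)$.*

*(b) For every integer $p\ge2$, $h_p(G)\le\chi_v(G)$.*

*(c) For every non-integer $p>2$ there is a constant $k_p$ such that $h_p$ is unbounded on graphs with $\chi_v\le k_p$.*

Part (a) strengthens the main theorem of [7] for $p\ge2$. In that range it also answers the question in [7] about homomorphisms to edge-transitive graphs (Corollary 8).

**Notation.** Matrices are real. We write $\|\cdot\|$ for the Frobenius norm, $\langle\cdot,\cdot\rangle$ for its inner product, $\|\cdot\|_p$ for the Schatten norm, and $|\cdot|$ for the Euclidean norm of a vector. The entrywise product is $\circ$, and $J$ is the all-ones matrix. A symmetric matrix has spectral parts $M=M_+-M_-$ with $M_\pm\succeq0$.

## 2. Proof of Theorem 1

It suffices to prove the second assertion. Indeed, if $X$ is the part of the spectral decomposition of $A$ belonging to the eigenvalues counted by $S_r$, then $\|X-A\|^2=2m-S_r$.

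Write $X_{ij}=\langle x_i,x_j\rangle$ with $x_i\in\mathbb R^r$, and put
$$E=X-A,\qquad L_i=|x_i|^2,\qquad\gamma=1/14.$$
We treat short and long vectors separately. Throughout this section, pairs of vertices are ordered and may have equal entries.

### 2.1 Short vectors

**Lemma 4.** *If $\omega(G)\le\omega$ and $L_i\le1+\gamma$ for all $i$, then $\|A\|^2\le(\omega+1100r)\|E\|^2$.*

*Proof.* **Step 1: clustering.** We use random pivots, as in correlation clustering [1].

Call $(i,j)$ *close* if $X_{ij}\ge1-\gamma$, and *ambiguous* if $\frac12\le X_{ij}<1-\gamma$. An ambiguous pair has $|E_{ij}|\ge\gamma$, and so does an adjacent pair that is not close. Each of these two types therefore has at most $\gamma^{-2}\|E\|^2$ members.

If $i$ and $j$ are both close to some $v$, then
$$|x_i+x_j|^2\ge \frac{4(1-\gamma)^2}{1+\gamma}\ge4(1-3\gamma).$$
Hence
$$X_{ij}\ge1-7\gamma=\tfrac12.\tag{2}$$

Let $B_i$ be the set of vertices close to $i$, and let $a_i$ be the number of ambiguous pairs $(i,v)$. If $j\in B_i$, then (2) gives $|B_j\setminus B_i|\le a_i$.

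Order the vertices uniformly at random. Label each $i$ with $B_i\neq\emptyset$ by the first element of $B_i$, and call the label classes *clusters*. By (2), $X_{ij}\ge\frac12$ for all $i,j$ in the same cluster. A close pair $(i,j)$ receives different labels with probability
$$\frac{|B_i\triangle B_j|}{|B_i\cup B_j|}\le\frac{a_i}{|B_i|}+\frac{a_j}{|B_j|}.$$
The expected number of separated close pairs is thus at most $2\sum_i a_i\le2\gamma^{-2}\|E\|^2$. So there are disjoint clusters $U$ with
$$\|A\|^2\le\sum_U|U|^2+3\gamma^{-2}\|E\|^2=\sum_U|U|^2+588\|E\|^2.\tag{3}$$

**Step 2: one cluster.** Let $|U|=s$ and $N=J-A[U]$. Wherever $N_{ij}=1$ we have $E_{ij}\ge\frac12$. Turán's theorem therefore gives
$$s^2/\omega\le\|N\|^2\le4\|E[U]\|^2.\tag{4}$$

Put $Q=8s/\omega$. Suppose that $h$ rows of $N$ have sum greater than $Q$, and let $U'$ index the other rows. The $h$ heavy rows contribute at least $hQ/4=2hs/\omega$ to $\|E[U]\|^2$.

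The matrix $N[U']$ has operator norm at most $Q$. It differs from $E[U']$ by $X[U']-J$, which has rank at most $r+1$. The Eckart–Young theorem and Turán's theorem give
$$\|E[U']\|^2\ge\|N[U']\|^2-(r+1)Q^2\ge\frac{(s-h)^2}{\omega}-(r+1)Q^2.$$
Adding the two contributions,
$$\|E[U]\|^2\ge \frac{s^2}{\omega}-64(r+1)\frac{s^2}{\omega^2}.$$
Multiplying by $\omega$ and using (4), we get $s^2\le(\omega+256(r+1))\|E[U]\|^2$. Substituting into (3) proves the lemma. ∎

### 2.2 Long vectors

The next lemma is the main step, and it makes no assumption on cliques. It uses the identity $A\circ A=A$, in the spirit of the absolute bound for two-distance sets and of the Hadamard-product method of Jin, Milojević, Tomon and Zhang [10].

**Lemma 5.** *If $L_i\ge1+\gamma$ for all $i$, then $\|X\|\le C_0\sqrt r\,\|E\|$, where $C_0$ is an absolute constant.*

*Proof.* **Step 1: a decomposition.** Put $\hat x_i=x_i/\sqrt{L_i}$. Put $y_i=x_ix_i^{\mathsf T}/\sqrt{L_i}$, a symmetric $r\times r$ matrix. Then
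$$F_{ij}:=\langle y_i,y_j\rangle-\langle\hat x_i,\hat x_j\rangle=\frac{X_{ij}(X_{ij}-1)}{\sqrt{L_iL_j}}.$$
One factor of the numerator equals $E_{ij}$, and the other has absolute value at most $2\sqrt{L_iL_j}$. Thus $\|F\|\le2\|E\|$.

Choose vectors $f_i$ with Gram matrix $F_+$. The Gram matrix of the vectors $(\hat x_i,f_i)$ dominates that of the $y_i$ in the PSD order. So $(\hat x_i,f_i)\mapsto y_i$ defines a linear contraction on their span. Extend it by zero on the orthogonal complement. This gives a contraction $V$ whose values are symmetric matrices.

Set $z_i=V(\hat x_i,0)$ and $g_i=V(0,f_i)$. Then
$$y_i=z_i+g_i,\qquad\|z_i\|\le1,\qquad 0\preceq(\langle g_i,g_j\rangle)_{i,j}\preceq F_+.$$

Let $\Gamma=\sum_i g_i^2$, and consider two operators on $\mathbb R^{r\times r}$. The operator $M\mapsto\sum_i\langle g_i,M\rangle g_i$ has the same nonzero eigenvalues as the Gram matrix of the $g_i$, so its Hilbert–Schmidt norm is at most $\|F\|$. The operator $M\mapsto\Gamma M$ has Hilbert–Schmidt norm $\sqrt r\,\|\Gamma\|$. Their inner product is $\sum_i\langle g_i,\Gamma g_i\rangle=\|\Gamma\|^2$. By Cauchy–Schwarz,
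$$\|\Gamma\|\le2\sqrt r\,\|E\|.\tag{5}$$

Since $y_i\hat x_i=x_i$, we may write
$$x_i=u_i+w_i,\qquad u_i=z_i\hat x_i,\qquad w_i=g_i\hat x_i.$$
Here $|u_i|\le1$, and $|\langle w_i,v\rangle|\le|g_iv|$ for every vector $v$. Put $\Sigma=\sum_i x_ix_i^{\mathsf T}$, so that $\|\Sigma\|=\|X\|$. Then
$$\sum_i u_iu_i^{\mathsf T}\preceq2\Sigma+2\Gamma.\tag{6}$$

**Step 2: every edge forces an error.** Let $\eta=10^{-3}$. We claim that every adjacent pair $(i,j)$ satisfies
$$\max\{|E_{ij}|,\ |g_jx_i|,\ |g_iu_j|\}\ge\eta.\tag{7}$$
Suppose not. Then
$$\langle x_i,u_j\rangle=X_{ij}-\langle x_i,w_j\rangle\ge1-2\eta,$$
and
$$|u_j|\ge\langle u_i,u_j\rangle=\langle x_i,u_j\rangle-\langle w_i,u_j\rangle\ge1-3\eta.$$
Put $e=u_j/|u_j|$ and $a=\langle x_i,e\rangle$. Then $1-4\eta\le a^2\le L_i$ and $|g_ie|\le2\eta$.

Let $\Pi$ be the orthogonal projection $M\mapsto M-(I-ee^{\mathsf T})M(I-ee^{\mathsf T})$. For symmetric $M$,
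$$\|\Pi M\|^2=2|Me|^2-(e^{\mathsf T}Me)^2.$$
The function $s\mapsto2s-s^2/L_i$ is increasing on $[0,L_i]$, so
$$\|\Pi y_i\|^2=2a^2-\frac{a^4}{L_i}\ge2(1-4\eta)-\frac{14}{15}>1.05.$$
But $\|\Pi y_i\|\le\|z_i\|+\sqrt2\,|g_ie|<1.003$. This contradiction proves (7).

**Step 3: summation.** Square (7), sum over adjacent pairs, and extend the sums to all pairs. By (5) and (6),
$$\eta^2\|A\|^2\le\|E\|^2+\langle\Gamma,\Sigma\rangle+\langle\Gamma,2\Sigma+2\Gamma\rangle\le9r\|E\|^2+6\sqrt r\,\|E\|\,\|X\|.$$
Since $\|X\|^2\le2\|A\|^2+2\|E\|^2$, this quadratic inequality gives $\|X\|\le C_0\sqrt r\,\|E\|$. ∎

### 2.3 Combining the two lemmas

Let $V_1=\{i:L_i\le1+\gamma\}$, and let $V_2$ be its complement. Subscripts $1$, $2$ and $12$ denote the corresponding blocks of a matrix. Put $K=\omega+1100r$. Lemmas 4 and 5 give
$$\|A_1\|^2\le K\|E_1\|^2,\qquad\|X_1\|\le2\sqrt K\,\|E_1\|,\qquad\|X_2\|\le C_0\sqrt r\,\|E_2\|.$$
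Also
$$\|X_{12}\|^2=\Big\langle\sum_{i\in V_1}x_ix_i^{\mathsf T},\sum_{j\in V_2}x_jx_j^{\mathsf T}\Big\rangle\le\|X_1\|\,\|X_2\|.$$
Using $A_{ij}^2\le2X_{ij}^2+2E_{ij}^2$ outside the first block, we obtain
$$2m\le K\|E_1\|^2+4\|X_1\|\,\|X_2\|+2\|X_2\|^2+2\|E\|^2.$$
By AM–GM,
$$4\|X_1\|\,\|X_2\|\le 8C_0\sqrt{Kr}\,\|E_1\|\,\|E_2\|\le K\|E_2\|^2+16C_0^2r\|E_1\|^2.$$
Hence $2m\le(K+18C_0^2r+2)\|E\|^2$. This proves Theorem 1. ∎

## 3. Proof of Theorem 2

For symmetric $M$, the number $\|M_+\|$ is the distance from $M$ to the cone of negative semidefinite matrices. It is therefore subadditive in $M$.

We first build a graph with small independence number and small positive spectral part. We superimpose random copies of one graph, following Alon and Rödl [2].

**Lemma 6.** *For every sufficiently large prime $q$ there is a graph $F$ on $v=q^4$ vertices with*
$$\alpha(F)<2\lceil4q\ln q\rceil\qquad\text{and}\qquad\|(I+A_F)_+\|\le26q^3.$$

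*Proof.* Let $F_0$ be the affine polar graph $VO_4^-(q)$. Its vertices are the points of $\mathbb F_q^4$, and distinct $x,y$ are adjacent when a fixed nondegenerate elliptic quadratic form vanishes at $x-y$. It is strongly regular of degree $d=(q^2+1)(q-1)$, and its other eigenvalues are $q-1$ and $-(q^2-q+1)$; see [4]. Thus
$$\|(A_{F_0})_+\|^2\le d^2+vq^2\le2q^6.$$
Moreover, every set $U$ of at least $R=4q^3$ vertices induces average degree at least
$$d|U|/v-q^2\ge|U|/(4q).$$

Put $\ell=\lceil4q\ln q\rceil$. We count the independent sets $W$ of size $2\ell$ in $F_0$ by the Kleitman–Winston method [11]. Repeatedly delete a vertex of maximum degree in the remaining graph, breaking ties by a fixed order. If that vertex lies in $W$, record it and delete its neighbours too. Stop after $\ell$ records.

While at least $R$ vertices remain, each record multiplies their number by at most $1-1/(4q)$. So at most $R$ vertices remain at the end. They contain the rest of $W$, and they are determined by the recorded set. Hence there are at most $\binom v\ell\binom R\ell$ sets $W$.

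It follows that a fixed $2\ell$-set is independent in a uniformly relabelled copy of $F_0$ with probability at most
$$\frac{\binom v\ell\binom R\ell}{\binom v{2\ell}}=\binom{2\ell}\ell\frac{\binom R\ell}{\binom{v-\ell}\ell}\le(32/q)^\ell.$$
Let $F$ be the union of nine independently relabelled copies, with adjacency matrices $A_1,\dots,A_9$. The expected number of independent $2\ell$-sets in $F$ is at most $q^{8\ell}(32/q)^{9\ell}=o(1)$.

Put $D=\sum_j A_j-A_F$. A pair that is an edge in exactly $\mu$ copies has $D_{xy}^2\le\mu(\mu-1)$. Each copy contains a given pair with probability $d/(v-1)=1/(q+1)$. So $\mathbb E\|D\|^2\le72q^6$, and $\|D\|\le12q^3$ with probability at least $\frac12$. In that event,
$$\|(I+A_F)_+\|\le\|I\|+\sum_j\|(A_j)_+\|+\|D\|\le q^2+9\sqrt2\,q^3+12q^3\le26q^3.\qquad∎$$

Fix such an $F$, and put $\alpha=\alpha(F)$ and $b=676q^2$. We take the constant $q$ large enough that
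$$v/b\ge\alpha+1.$$
Lemma 6 also gives $\|(I+A_F)_+\|^2\le bv$.

Set $r_0=2v(v+1)$ and $c=1/(2v)$. Given $\omega\ge r\ge r_0$, let $T=\lfloor r/v\rfloor$. Note that $T\alpha\le\omega$. Let $G$ be the complement of the disjoint union of $T$ copies of $F$ and $\omega-T\alpha$ copies of $K_b$. Then $G$ has clique number $\omega$, and its order is
$$n=Tv+(\omega-T\alpha)b\ge b(\omega+T).$$

We have $A=J-N$, where $N$ is block diagonal with blocks $I+A_F$ and $J_b$. The matrix $N$ has at most $T(v-1)$ negative eigenvalues. Hence $n^+\le T(v-1)+1\le r$.

Since $A+N_+=J+N_-$ is PSD,
$$2m-S_r=\|A_-\|^2\le\|N_+\|^2\le Tbv+(\omega-T\alpha)b^2=bn.$$
Every vertex of $G$ has degree at least $n-v$. Therefore
$$\frac{2m}{2m-S_r}\ge\frac{n-v}{b}\ge\omega+T-v\ge\omega+cr.$$
This proves Theorem 2. ∎

## 4. Proof of Theorem 3(a) and (b)

Fix real numbers $p\ge2$ and $t\ge1$. Define
$$a=p-1+\frac1{t+1},\qquad b=\frac{t^{p-1}}{t+1},$$
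$$f(x)=a\,x_+^{p-1}+b\,x_-^{p-1},\qquad g(x)=x_+^p-t^{p-1}x_-^p,$$
where $x_\pm=\max(\pm x,0)$. The inequality $h_p(G)\le1+t$ says exactly that $\operatorname{tr}g(A)\le0$ and $\operatorname{tr}g(-A)\le0$.

**Lemma 7.** *If $Z$ is PSD with unit diagonal and $H$ is symmetric, then*
$$\operatorname{tr}g(H)\le\langle H+tZ\circ H,\ f(H)\rangle.$$

*Proof.* We first show that the symmetric function
$$\psi(x,y)=(x+ty)f(x)+(y+tx)f(y)-g(x)-g(y)$$
is nonnegative. For $x,y\ge0$ this follows from $a\ge1$. For $u,v\ge0$, expansion gives
$$\psi(-u/t,-v/t)=\frac{(u-v)(u^{p-1}-v^{p-1})}{t+1},$$
$$\psi(u,-v/t)=\frac{(u-v)(u^{p-1}-v^{p-1})}{t+1}+\big[(p-2)u^p+uv^{p-1}-(p-1)u^{p-1}v\big].$$
The fraction is nonnegative, and so is the bracket by weighted AM–GM.

Let $e_k$ be an orthonormal eigenbasis of $H$, with eigenvalues $\mu_k$. Put
$$P_{kl}=(e_k\circ e_l)^{\mathsf T}Z(e_k\circ e_l).$$
The matrix $P$ is symmetric and nonnegative. Its row sums are $\sum_iZ_{ii}e_k(i)^2=1$. Also $e_k^{\mathsf T}(Z\circ H)e_k=\sum_lP_{kl}\mu_l$. Hence
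$$\langle H+tZ\circ H,f(H)\rangle-\operatorname{tr}g(H)=\tfrac12\sum_{k,l}P_{kl}\,\psi(\mu_k,\mu_l)\ge0.\qquad∎$$

**Proof of (a).** Let $1+t=\vartheta(\overline G)$, and let $Z$ be a corresponding matrix. Then $A+tZ\circ A=0$. Apply Lemma 7 with $H=A$ and with $H=-A$. ∎

**Corollary 8.** *If $p\ge2$ and $G$ has a homomorphism to an edge-transitive graph $G'$, then*
$$h_p(G)\le1+\frac{\lambda_{\max}(G')}{|\lambda_{\min}(G')|}.$$

The case $p=2$ is due to Guo and Spiro [9].

*Proof.* If $G'$ is bipartite, both sides equal $2$. Otherwise $G'$ is vertex-transitive once its isolated vertices are deleted. The projection onto its least eigenspace, scaled to have unit diagonal, then equals $\lambda_{\min}(G')/\lambda_{\max}(G')$ on every edge. Pull this matrix back to $G$ and apply (a). ∎

**Proof of (b).** Let $p\ge2$ be an integer, let $1+t=\chi_v(G)$, and let $Z$ be a corresponding matrix. On edges,
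$$\kappa_{ij}:=-1-tZ_{ij}\in[0,t-1].$$
If $t=1$, the proof of (a) applies, so assume $t>1$. We will apply Lemma 7 to a reweighting of $A$, chosen so that the non-polynomial terms cancel.

Put $\sigma=(-1)^p$. Then
$$g(x)=x^p-(t^{p-1}+\sigma)x_-^p,\qquad f(x)=ax^{p-1}+(b+\sigma a)x_-^{p-1}.$$
Define
$$\beta=\frac{b+\sigma a}{p(t^{p-1}+\sigma)},\qquad s=(p-1)(t-1).$$
Then
$$p\beta(t-1)=\frac{t-1}{t+1}+\frac{\sigma s}{t^{p-1}+\sigma}.$$
Since $t^{p-1}\ge1+s$ and $t-1\le s$, it follows that
$$-1\le p\beta(t-1)\le\frac{2s}{2+s}\le\ln(1+s).\tag{8}$$
In particular, $1+\beta\kappa_{ij}>0$.

On edges put $H_{ij}=1/(1+\beta\kappa_{ij})$ and $D_{ij}=\kappa_{ij}H_{ij}$. Let both matrices vanish elsewhere. Then
$$A=H+\beta D,\qquad H+tZ\circ H=-D,\qquad0\le D\le(t-1)H\ \text{ entrywise}.$$
Lemma 7 gives
$$\operatorname{tr}g(H)\le-a\langle D,H^{p-1}\rangle-(b+\sigma a)\langle D,H_-^{p-1}\rangle.$$
Convexity of $M\mapsto\operatorname{tr}M_-^p$ (Klein's inequality) gives
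$$\operatorname{tr}A_-^p\ge\operatorname{tr}H_-^p-p\beta\langle D,H_-^{p-1}\rangle.$$
When we combine these, the terms containing $H_-^{p-1}$ cancel by the choice of $\beta$. We are left with
$$\operatorname{tr}g(A)\le\operatorname{tr}A^p-\operatorname{tr}H^p-a\operatorname{tr}(DH^{p-1}).\tag{9}$$

We show that the right side of (9) is nonpositive. If $\beta\le0$, this is clear, because $0\le A\le H$ and $D\ge0$ entrywise.

If $\beta>0$, expand $(H+\beta D)^p$ into words. By entrywise domination and cyclicity of the trace, a word with $j\ge1$ letters $D$ has trace at most $(t-1)^{j-1}\operatorname{tr}(DH^{p-1})$. By (8),
$$\operatorname{tr}A^p-\operatorname{tr}H^p\le\frac{(1+\beta(t-1))^p-1}{t-1}\operatorname{tr}(DH^{p-1})\le(p-1)\operatorname{tr}(DH^{p-1}).$$
Since $a>p-1$, the right side of (9) is again nonpositive. So $\operatorname{tr}g(A)\le0$.

It remains to show that $\operatorname{tr}g(-A)\le0$. If $p$ is even, repeat the derivation of (9) with $(-A,-H,-D)$; the right side is unchanged. If $p$ is odd, then $\mathcal E_p^+-\mathcal E_p^-=\operatorname{tr}A^p\ge0$, which suffices. ∎

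## 5. Proof of Theorem 3(c)

We first construct a counterexample with real edge weights. We then remove the signs, and finally the weights.

**Lemma 9.** *Let $p>2$. There is $\delta>0$ with the following property. For every $\varepsilon>0$ there are $n$ and a symmetric matrix $M$ indexed by $\{\pm1\}^n$ such that $M_{xy}=0$ whenever $\langle x,y\rangle>-\delta n$, and $\|M-2^{-n}J\|_p\le\varepsilon$.*

*Proof.* Choose $\delta\le1/88$ such that $1/\delta$ is an integer and $4e\cdot88^p\delta^{p-2}\le\frac12$. For a large integer $k$, put $n=4k/\delta^2$ and $\rho_j=\delta(3+j/k)$ for $0\le j\le k$.

Lagrange interpolation gives coefficients $c_j$ with $\sum_j c_jQ(\rho_j)=Q(0)$ for all polynomials $Q$ of degree at most $k$. They satisfy
$$\sum_j|c_j|\le\sum_j\frac{(4k)^k}{j!\,(k-j)!}=\frac{(8k)^k}{k!}\le22^k.$$

On $\{\pm1\}^n$ with the uniform measure, let $\varphi_\rho(z)=\prod_i(1-\rho z_i)$ and $\varphi=\sum_j c_j\varphi_{\rho_j}$. The Fourier coefficients of $\varphi$ are $\widehat\varphi(S)=\sum_j c_j(-\rho_j)^{|S|}$. This equals $1$ for $S=\emptyset$ and vanishes for $1\le|S|\le k$. Otherwise its absolute value is at most $(88\delta)^{|S|}$. Thus
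$$\sum_{S\ne\emptyset}|\widehat\varphi(S)|^p\le\sum_{s>k}\Big(\frac{en}{k}(88\delta)^p\Big)^s\le2^{-k}.$$

Let $\Omega=\{z:\sum_i z_i>-\delta n\}$. For $z\in\Omega$ and $3\delta\le\rho\le4\delta$,
$$\ln\varphi_\rho(z)=\frac n2\ln(1-\rho^2)-\operatorname{artanh}(\rho)\sum_i z_i\le n\Big(-\frac{\rho^2}2+\frac{3\rho\delta}2\Big)\le0.$$
The function $\varphi_\rho$ is the density of independent signs with mean $-\rho$. Hoeffding's inequality therefore gives
$$\mathbb E[\varphi_\rho^2\mathbf 1_\Omega]\le\mathbb E[\varphi_\rho\mathbf 1_\Omega]\le e^{-2\delta^2n}=e^{-8k}.$$
So $\varphi\mathbf 1_\Omega$ has $L^2$ norm at most $(22e^{-4})^k$. By Parseval's identity and $p>2$, the same bound holds for the $\ell^p$ norm of its Fourier coefficients.

Set $M_{xy}=2^{-n}(\varphi\mathbf 1_{\Omega^c})(x\circ y)$. The characters diagonalize $M$, and its eigenvalues are the Fourier coefficients of $\varphi\mathbf 1_{\Omega^c}$. Hence
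$$\|M-2^{-n}J\|_p\le2^{-k/p}+(22e^{-4})^k,$$
which tends to $0$ as $k\to\infty$. ∎

Write $M^{\rm abs}$ for the entrywise absolute value of $M$. The next lemma is a PSD version of the failure of the Hardy–Littlewood majorant property in Schatten classes (compare [13]). It is the only place where we use that $p$ is not an integer.

**Lemma 10.** *For every non-integer $p>2$ there is a PSD matrix $R$ with $\|R^{\rm abs}\|_p<\|R\|_p$.*

*Proof.* Let $L=\lfloor p\rfloor+2$. Let $R$ be $2I$ plus the adjacency matrix of the cycle $C_L$ with one edge negated. The eigenvalues of $R$ are $2+2\cos\frac{(2j+1)\pi}{L}$, and those of $R^{\rm abs}$ are $2+2\cos\frac{2j\pi}{L}$, for $0\le j<L$.

Expand $\phi(\theta)=(2+2\cos\theta)^p=\sum_{k\in\mathbb Z} a_ke^{ik\theta}$. The series converges absolutely, with $a_{-k}=a_k$ and $a_0>0$. The identity $(1+e^{i\theta})\phi'=ip(e^{i\theta}-1)\phi$ gives
$$a_{k+1}=\frac{p-k}{p+k+1}\,a_k\qquad(k\ge0).$$
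So $a_0,\dots,a_{L-1}$ are positive, $a_L$ is negative, and the signs alternate from then on. In particular, $a_{jL}<0$ for every odd $j\ge1$. Summing $\phi$ over the two sets of angles gives
$$\|R\|_p^p-\|R^{\rm abs}\|_p^p=-4L\sum_{j\ge1\text{ odd}}a_{jL}>0.\qquad∎$$

**Proof of (c).** Fix $0<\varepsilon<1/3$. Take $\delta$ and $M$ from Lemma 9. Take $R$ from Lemma 10, scaled so that $\|R\|_p=1$. Choose $h$ with $\|M^{\rm abs}\|_p\|R^{\rm abs}\|_p^h\le\varepsilon$, and set
$$B=M\otimes R^{\otimes h}+\big(M\otimes R^{\otimes h}\big)^{\rm abs}.$$
The matrix $B$ is symmetric and entrywise nonnegative, with zero diagonal. In $\|\cdot\|_p$ it lies within $2\varepsilon$ of $2^{-n}J\otimes R^{\otimes h}$, which is PSD and has norm $1$.

Choose $\kappa>0$ with $\kappa B_{ij}\le1$ for all $i,j$. Replace each index $i$ of $B$ by a class of $N$ vertices. Join vertices in classes $i$ and $j$ independently with probability $\kappa B_{ij}$, and call the resulting graph $G$.

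Every vertex lies over a point $x\in\{\pm1\}^n$; assign it the unit vector $x/\sqrt n$. Adjacent vertices receive vectors with inner product at most $-\delta$. Thus $\chi_v(G)\le k_p:=1+1/\delta$.

Now let $N\to\infty$ with $B$ fixed. The symmetric matrix $A-\kappa B\otimes J_N$ has zero diagonal and independent, bounded, centred entries above it. Its operator norm is therefore $O(\sqrt N)$ with high probability [8]. So its Schatten $p$-norm is $O(N^{1/2+1/p})=o(N)$.

Hence, for some outcome, $A/(\kappa N)$ lies within $3\varepsilon$ of a PSD matrix of Schatten $p$-norm $1$. By the Lidskii–Mirsky inequality, the ordered spectra of these two matrices are within $3\varepsilon$ in $\ell^p$. Consequently
$$\frac{\mathcal E_p^+(G)}{\mathcal E_p^-(G)}\ge\Big(\frac{1-3\varepsilon}{3\varepsilon}\Big)^p.$$
Since $\varepsilon$ is arbitrary and $k_p$ does not depend on it, (c) follows. ∎

## 6. What remains open

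The constants have not been optimized, and the graphs in Theorem 2 are very large. The least $r$ for which (1) fails is not determined here; in particular, we do not decide the case $r=3$. We also do not determine the order of $\tau(r,\omega)$ when $r$ is much larger than $\omega$.
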